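\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathrsfs, amsmath, amsthm, amssymb, stmaryrd, enumerate}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\defl}{\mathrel{\mathop:}=}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Truncation of Laurent series and Hermite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"appi proved that, for a commutative local ring $R$, the rings $R[t]$, $R[t,t^{-1}]$, $R\langle t\rangle$ and $R\ls{t}$ are all Hermite as soon as one of them is. We give a short proof based on truncation of series and Nakayama's Lemma. It uses neither patching of projective modules nor Horrocks' Theorem.

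We also give a direct proof of his reduction of the Hermite ring conjecture to graded complete intersections with unique factorization. It needs no Laurent series and no local-global principle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

All rings in this article are commutative. The Bass--Quillen conjecture predicts that finitely generated projective $R[t]$-modules are free when $R$ is a regular local ring. Prompted by a question of Meier, Sch\"appi showed that the polynomial ring can be traded for the ring $R\ls{t}$ of formal Laurent series in this problem. Let $R\langle t\rangle$ be the ring obtained from $R[t]$ by inverting all monic polynomials.

\begin{thm}[{\cite[Theorem~1.1]{SCHAEPPI}}]\label{thm:regular}
Let $R$ be a regular local ring. If finitely generated projective modules are free over one of the rings $R[t]$, $R[t,t^{-1}]$, $R\langle t\rangle$, $R\ls{t}$, then they are free over all four.
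\end{thm}

A ring is \emph{Hermite} if its finitely generated stably free modules are free. Behind Theorem~\ref{thm:regular} lies the main theorem of \cite{SCHAEPPI}, in which $R$ need not be regular or even noetherian.

\begin{thm}[{\cite[Theorem~1.2]{SCHAEPPI}}]\label{thm:Hermite}
Let $R$ be a local ring. If one of the rings $R[t]$, $R[t,t^{-1}]$, $R\langle t\rangle$, $R\ls{t}$ is Hermite, then all four are.
\end{thm}

The comparison of $R[t]$ with $R\langle t\rangle$ goes back to Bhatwadekar and Rao \cite[Theorem~A]{BHATWADEKAR_RAO}. The only proof of the full statement known to us is Sch\"appi's. It combines a reduction to rows containing a Weierstrass polynomial with three patching constructions and four applications of Horrocks' Theorem \cite{HORROCKS}.

Our proof stays with rows and matrices, and its only inputs are linear algebra, the Euclidean algorithm and Nakayama's Lemma. It consists of one device, used twice: multiply a row of Laurent series by $t^N$, keep the polynomial part, and add a standard basis vector. The first use turns a unimodular row of series into a unimodular row of polynomials. The second turns a completion by series into a completion by polynomials or Laurent polynomials. As in \cite[Theorem~2.4]{SCHAEPPI}, the result is obtained for each length of rows separately (Theorem~\ref{thm:rows}).

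Several ingredients are borrowed. The normalization modulo the maximal ideal and the matrix which effects a truncation come from \cite[Lemma~2.2]{SCHAEPPI}. Applying Nakayama's Lemma to an ideal containing a monic polynomial is classical, see \cite[Chapter~IV]{LAM}. The idea of adding a high power of $t$ times a basis vector at infinity to a lifted basis vector appears in the elementary proof of Horrocks' Theorem by Nashier and Nichols \cite{NASHIER_NICHOLS}. What we add is that, combined with truncation, this idea lands directly in the polynomial ring and can be applied at $0$ and $\infty$ at the same time. This is why nothing has to be patched.

Sch\"appi applied Theorem~\ref{thm:Hermite} to the \emph{Hermite ring conjecture}, the assertion that $A[t]$ is Hermite for every Hermite ring $A$.

\begin{thm}[{\cite[Theorem~1.4]{SCHAEPPI}}]\label{thm:test_set}
There is a countable set $\mathscr{T}$ of rings such that the Hermite ring conjecture holds if $T[t]$ is Hermite for all $T\in\mathscr{T}$, and such that every $T\in\mathscr{T}$ is
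\begin{enumerate}
\item[(i)] $\mathbb{N}$-graded with $T_0=\mathbb{Z}$;
\item[(ii)] the quotient of a polynomial ring over $\mathbb{Z}$ in finitely many variables by a regular sequence;
\item[(iii)] a unique factorization domain.
\end{enumerate}
\end{thm}

He has since disproved the conjecture, and he used Theorem~\ref{thm:test_set} to deduce that it fails for some local complete intersection with unique factorization \cite[Corollary~5.4]{SCHAEPPI_COUNTEREXAMPLE}. In \S\S\ref{section:universal}--\ref{section:factorization} we prove Theorem~\ref{thm:test_set} independently of Theorem~\ref{thm:Hermite}. Our set $\mathscr{T}$ differs from the one in \cite{SCHAEPPI}: it consists of the coefficient rings of universal \emph{polynomial} rows, and its gradings give the variables different weights. The test property is then immediate, and (ii) and (iii) both follow from one estimate of heights.

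\section{Truncating unimodular rows}\label{section:truncation}

We first fix some terminology. For rows $a,b\in A^n$ over a ring $A$ we put $a\cdot b=\sum a_ib_i$. The row $a$ is \emph{unimodular} if $a\cdot b=1$ for some $b$, and \emph{completable} if it is the first row of an invertible matrix. Both properties depend only on the orbit of $a$ under right multiplication by $\GL_n(A)$. We write $\Um_n(A)$ for the set of unimodular rows and $e_1,\ldots,e_n$ for the standard basis. A ring is Hermite exactly when all its unimodular rows are completable, and unimodular rows of length at most $2$ always are \cite[\S I.4]{LAM}.

In this section $(R,\mathfrak{m})$ is a local ring with residue field $k$, and $n\geq 2$. Put
\[
L\defl R\ls{t^{-1}},\qquad O\defl R\llbracket t^{-1}\rrbracket,\qquad U\defl 1+t^{-1}O\subseteq L^{\times}.
\]
A series in $L$ whose highest coefficient is a unit is invertible. In particular, monic polynomials are invertible in $L$, so
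\[
R[t]\subseteq R[t,t^{-1}]\subseteq R\langle t\rangle\subseteq L.
\]
Reduction of the coefficients modulo $\mathfrak{m}$, denoted by a bar, maps these rings onto $k[t]$, $k[t,t^{-1}]$, $k(t)$ and $k\ls{t^{-1}}$. These are Euclidean domains or fields, so any unimodular row over them can be moved to $e_1$ by elementary matrices. Elementary matrices lift along surjections. Hence, if $A$ is any of the four rings,
\begin{equation}\label{eqn:normalization}
\text{every $\GL_n(A)$-orbit in $\Um_n(A)$ contains a row $a$ with $\overline{a}=e_1$.}
\end{equation}

For $f\in L$, let $f_+\in R[t]$ be the sum of its terms of degree $\geq 0$. For $f\in R\ls{t}$, let $f_-\in R[t^{-1}]$ be the sum of its terms of degree $\leq 0$. We apply these truncations to rows entrywise. They commute with reduction.

By the \emph{series rings} of $R[t,t^{-1}]$ we mean $L$ and $R\ls{t}$; the only series ring of $R[t]$ is $L$. The following lemma is our sole tool for recognizing unimodular rows.

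\begin{lemma}\label{lemma:criterion}
Let $B=R[t]$ or $B=R[t,t^{-1}]$. If $c\in B^n$ is unimodular over $B/\mathfrak{m}B$ and over each series ring of $B$, then it is unimodular over $B$.
\end{lemma}

\begin{proof}
Let $I\subseteq B$ be the ideal generated by the entries of $c$. Choose $z\in L^n$ with $c\cdot z=1$, and $N\geq 0$ larger than the degrees of the entries of $c$. Then $c\cdot(t^Nz)_+\in I$ differs from $c\cdot t^Nz=t^N$ by terms of degree $<N$. Multiplying it by a power of $t$ if necessary, we obtain a monic polynomial in $I$. So the image of $R[t]$ in $B/I$ is a finitely generated $R$-module. If $B=R[t,t^{-1}]=R[t]+R[t^{-1}]$, the same holds for the image of $R[t^{-1}]$ by symmetry. In both cases $B/I$ is a finitely generated $R$-module. As $I+\mathfrak{m}B=B$, it vanishes by Nakayama's Lemma.
\end{proof}

We now pass from series to polynomials. For large $N$, changing the terms of degree $\leq 0$ in a unimodular row $t^Na$ does not change its orbit. We use this freedom both to remove the negative powers of $t$ and to make the reduction unimodular over $k[t]$.

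\begin{prop}\label{prop:rows}
Let $A=R\langle t\rangle$ or $A=L$. Every $\GL_n(A)$-orbit in $\Um_n(A)$ meets $\Um_n(R[t])$.
\end{prop}

\begin{proof}
By \eqref{eqn:normalization}, the orbit contains a row $a$ with $\overline{a}=e_1$. Choose $b\in A^n$ with $a\cdot b=1$, and $N\geq 0$ such that $t^{-N}b$ has entries in $t^{-1}O$. Put
\[
u\defl (t^Na)_+ + e_2\in R[t]^n .
\]
The row $w\defl u-t^Na$ has entries in $A\cap O$, and
\[
u=t^Na\,\bigl(I_n+t^{-N}b^{\mathsf{T}}w\bigr).
\]
The matrix in parentheses has entries in $A\cap O$ and is congruent to $I_n$ modulo $t^{-1}O$, so its determinant lies in $A\cap U$. Such an element is a unit of $A$. This is clear for $A=L$; for $A=R\langle t\rangle$, note that if $f/g\in U$ with $g$ monic, then $f$ is monic too. Thus $u$ lies in the orbit of $a$, and in particular it is unimodular over $L$. Since $\overline{u}=(t^N,1,0,\ldots,0)$, Lemma~\ref{lemma:criterion} gives $u\in\Um_n(R[t])$.
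\end{proof}

The next statement can be deduced from Horrocks' Theorem by patching (compare \cite{SWAN} and \cite[\S 2]{SCHAEPPI}), but the same device proves it directly. We truncate all rows of a completion except the first and the last. The lemma shows that the maximal minors of the resulting $n-1$ rows generate the unit ideal, and this provides a new last row.

\begin{prop}\label{prop:completions}
Let $B=R[t]$ or $B=R[t,t^{-1}]$. If $a\in\Um_n(B)$ is completable over each series ring of $B$, then it is completable over $B$.
\end{prop}

\begin{proof}
By \eqref{eqn:normalization} we may assume that $\overline{a}=e_1$. Choose $G\in\GL_n(L)$ with rows $a,g_2,\ldots,g_n$. Gaussian elimination over $k\ls{t^{-1}}$ takes $\overline{G}$ to $I_n$ by row operations which leave the first row unchanged. These operations lift to $L$, because a lift of a nonzero scalar to a series of the same degree is a unit. So we may assume that $\overline{g_i}=e_i$ for all $i$. If $B=R[t,t^{-1}]$, we choose in the same way an invertible matrix over $R\ls{t}$ with rows $a,h_2,\ldots,h_n$ and $\overline{h_i}=e_i$.

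For $N\geq 1$ and $2\leq i\leq n-1$, define rows over $B$ by
\[
u_i\defl
\begin{cases}
(t^Ng_i)_+ + e_{i+1} & \text{if } B=R[t],\\
(t^Ng_i)_+ + (t^{-N}h_i)_- + e_{i+1} & \text{if } B=R[t,t^{-1}].
\end{cases}
\]
Let $c\in B^n$ be the row of cofactors for which
\[
c\cdot z=\det(a,u_2,\ldots,u_{n-1},z)
\]
holds identically in $z$. If $c\cdot z=1$ for some $z\in B^n$, then the matrix on the right completes $a$. It therefore suffices to check the hypotheses of Lemma~\ref{lemma:criterion} for $c$ when $N$ is large.

Modulo $\mathfrak{m}$ we have $\overline{u_i}=\lambda e_i+e_{i+1}$, where $\lambda=t^N$ or $\lambda=t^N+t^{-N}$. The rows $e_1,e_2,\overline{u_2},\ldots,\overline{u_{n-1}}$ form a unitriangular matrix, so $\overline{c}\cdot e_2=\pm1$.

Over $L$, the row $t^{-N}u_i-g_i$ has entries in $t^{-N}O$. Hence
\[
t^{-N(n-2)}\,c\cdot g_n=\det(a,t^{-N}u_2,\ldots,t^{-N}u_{n-1},g_n)
\]
converges $t^{-1}$-adically to the unit $\det G$ as $N\to\infty$. For all large $N$ it lies in $(\det G)\,U$, and then $c\cdot g_n$ is a unit of $L$. If $B=R[t,t^{-1}]$, the same argument with $t$ and $t^{-1}$ exchanged shows that $c\cdot h_n$ is a unit of $R\ls{t}$ for all large $N$.
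\end{proof}

\begin{thm}\label{thm:rows}
For a local ring $R$ and an integer $n\geq 2$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] Every row in $\Um_n(R[t])$ is completable;
\item[(ii)] Every row in $\Um_n(R[t,t^{-1}])$ is completable;
\item[(iii)] Every row in $\Um_n(R\langle t\rangle)$ is completable;
\item[(iv)] Every row in $\Um_n\bigl(R\ls{t}\bigr)$ is completable.
\end{enumerate}
\end{thm}

\begin{proof}
Since $R\ls{t}\cong L$ via $t\mapsto t^{-1}$, condition~(iv) may be read over either ring. By Proposition~\ref{prop:rows}, (i) implies (iii) and (iv). By Proposition~\ref{prop:completions} for $R[t,t^{-1}]$, (iv) implies (ii). Finally, if (ii) or (iii) holds, then every row in $\Um_n(R[t])$ is completable over a subring of $L$, so (i) holds by Proposition~\ref{prop:completions} for $R[t]$.
\end{proof}

The first two theorems of the introduction now follow as in \cite{SCHAEPPI}.

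\begin{proof}[Proof of Theorem~\ref{thm:Hermite}]
Apply Theorem~\ref{thm:rows} for every $n\geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The noetherian rings $R[t]$ and $R\llbracket t\rrbracket$ are regular \cite[Theorem~19.5]{MATSUMURA}. Both have $K_0=\mathbb{Z}$: the first by Grothendieck's isomorphism $K_0(R)\cong K_0(R[t])$ \cite[Theorem~XII.3.1]{BASS}, the second because it is local. For a regular noetherian ring $A$ and a multiplicative set $\Sigma$, the map $K_0(A)\to K_0(\Sigma^{-1}A)$ is onto \cite[Propositions~IX.2.1 and~IX.6.1]{BASS}. Each of our four rings is a localization of $R[t]$ or of $R\llbracket t\rrbracket$, so its finitely generated projective modules are stably free. Now apply Theorem~\ref{thm:Hermite}.
\end{proof}

\section{Universal polynomial rows}\label{section:universal}

The remaining two sections concern Theorem~\ref{thm:test_set} and do not depend on \S\ref{section:truncation}. Let $K$ be a principal ideal domain; the case we need is $K=\mathbb{Z}$. We write down the generic solution of $x\cdot y=1$ in rows of polynomials of bounded degree with constant term $e_1$.

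\begin{dfn}\label{dfn:universal}
For $n\geq 3$ and $d\geq 1$, let $P\defl K[x_{ij}]$ and $S\defl P[y_{ij}]$, where $1\leq i\leq n$ and $1\leq j\leq d$. Consider the rows
\[
x\defl e_1+\sum_{i,j}x_{ij}t^je_i \quad\text{and}\quad y\defl e_1+\sum_{i,j}y_{ij}t^je_i
\]
over $S[t]$, and write $x\cdot y=1+p_1t+\cdots+p_{2d}t^{2d}$. We put
\[
J\defl(p_1,\ldots,p_{2d})\subseteq S \quad\text{and}\quad T^K_{n,d}\defl S/J.
\]
\end{dfn}

The row $x$ is unimodular over $T^K_{n,d}[t]$. If $x_{ij}$ and $y_{ij}$ are given degree $j$, then $p_\ell$ is homogeneous of degree $\ell$. So $T^K_{n,d}$ is $\mathbb{N}$-graded, with $K$ in degree $0$.

\begin{prop}\label{prop:universal}
Fix $n\geq 3$, and suppose that $x$ is completable over $T^K_{n,d}[t]$ for all $d$. Let $A$ be a $K$-algebra and $a\in\Um_n(A[t])$. If $a(0)$ is completable over $A$, then $a$ is completable over $A[t]$.
\end{prop}

\begin{proof}
After acting by $\GL_n(A)$ we have $a(0)=e_1$. Choose $b$ with $a\cdot b=1$. The first entry of $b(0)$ is $1$, so replacing the first column of $I_n$ by $b(0)^{\mathsf{T}}$ gives a matrix $M\in\GL_n(A)$ with $e_1M=e_1$. Replacing $a$ by $aM$ and $b^{\mathsf{T}}$ by $M^{-1}b^{\mathsf{T}}$, we arrange that $a(0)=b(0)=e_1$. If $d\geq 1$ bounds the degrees of the entries of $a$ and $b$, their coefficients define a homomorphism $T^K_{n,d}\to A$ which carries $x$ to $a$. It carries a completion of $x$ to a completion of $a$.
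\end{proof}

\section{Unique factorization in the universal rings}\label{section:factorization}

We keep the notation of Definition~\ref{dfn:universal} and write $T=T^K_{n,d}$. The equations $p_\ell=0$ form an inhomogeneous linear system in the $y_{ij}$ with coefficients in $P$. We show that the rank of this system drops only in high codimension. That such estimates lead to complete intersections and to unique factorization is familiar from the theory of symmetric algebras, see \cite{AVRAMOV}.

We use three textbook facts, where $\kappa(\mathfrak{q})$ denotes the residue field at $\mathfrak{q}$.
\begin{enumerate}
\item[(1)] If a prime $Q$ of $S$ lies over $\mathfrak{q}\subseteq P$, then $\height Q-\height\mathfrak{q}$ is the height of the corresponding prime of $\kappa(\mathfrak{q})[y_{ij}]$ \cite[Theorem~15.1]{MATSUMURA}.
\item[(2)] The ring $S$ is Cohen--Macaulay. So if $m$ elements generate a proper ideal $I$ of height at least $m$, then all associated primes of $S/I$ have height $m$, and the elements form a regular sequence in the localization of $S$ at any prime containing $I$ \cite[Theorems~17.4, 17.6 and~17.7]{MATSUMURA}.
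\item[(3)] Nagata's Criterion: a noetherian domain has unique factorization if it does so after inverting a set of prime elements \cite[Theorem~20.2]{MATSUMURA}.
\end{enumerate}

\begin{lemma}\label{lemma:height}
Let $Q\supseteq J$ be a prime of $S$ and let $\mathfrak{q}=Q\cap P$. Then
\[
\height Q\geq 2d+\min(\height\mathfrak{q},2).
\]
\end{lemma}

\begin{proof}
Let $F=\kappa(\mathfrak{q})$ and let $a\in F[t]^n$ be the image of $x$. Its entries are coprime, since $x\cdot y=1$ over the extension field $\kappa(Q)$. Let $a_m$ be an entry of maximal degree, say $d-s$ with $0\leq s\leq d$. Then $\mathfrak{q}$ contains the $ns$ variables $x_{ij}$ with $j>d-s$, so $\height\mathfrak{q}\geq ns$.

Any $f\in F[t]$ of degree $<2d-s$ can be written as $a\cdot z$ with all $\deg z_i<d$. Indeed, take any solution $z$, replace the $z_i$ with $i\neq m$ by their remainders modulo $a_m$, and adjust $z_m$ accordingly. Then $a_mz_m=f-\sum_{i\neq m}a_iz_i$ has degree $<2d-s$, so $\deg z_m<d$ as well. Thus the linear map $z\mapsto a\cdot z$ on rows of degree $<d$ has rank at least $2d-s$.

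Writing $y=e_1+tz$, we see that the coordinates of this map are the linear parts of the images of $p_1,\ldots,p_{2d}$ in $F[y_{ij}]$. These images have degree $\leq 1$ in the $y_{ij}$, so a prime containing them has height at least $2d-s$. By (1),
\[
\height Q\geq 2d+\height\mathfrak{q}-s.
\]
This proves the claim if $s=0$. If $s\geq 1$, then $\height\mathfrak{q}-s\geq(n-1)s\geq 2$.
\end{proof}

\begin{thm}\label{thm:ufd}
The elements $p_1,\ldots,p_{2d}$ form a regular sequence in $S$, and $T$ is a unique factorization domain.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:height} and (2), the sequence is regular in $S_{\mathfrak{n}}$ for every maximal ideal $\mathfrak{n}$ containing all the variables. The kernel of multiplication by $p_\ell$ on $S/(p_1,\ldots,p_{\ell-1})$ is therefore a finitely generated graded module which vanishes at all such $\mathfrak{n}$. Its annihilator is homogeneous, and every proper homogeneous ideal lies in some such $\mathfrak{n}$. So the kernel is zero, and the sequence is regular.

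Next, let $\pi\in P$ be zero or a prime element, and assume that $T/\pi T\neq 0$. Put $\varepsilon=\height\pi P\in\{0,1\}$. The ideal $J+\pi S$ has $2d+\varepsilon$ generators, and by the lemma its height is at least $2d+\varepsilon$. By (2), every prime $Q\subseteq S$ associated to $T/\pi T$ has height $2d+\varepsilon$. The lemma then gives $\height(Q\cap P)\leq\varepsilon$, which means that $Q\cap P=\pi P$. So the elements of $P\setminus\pi P$ are not zero-divisors on $T/\pi T$, and
\[
T/\pi T\subseteq T\otimes_P\kappa(\pi P).
\]
The ring on the right is a nonzero quotient of $\kappa(\pi P)[y_{ij}]$ by polynomials of degree $\leq 1$. It is thus a polynomial ring over a field, and $T/\pi T$ is a domain.

For $\pi=0$ this says that $T$ is a domain containing $P$ and that $T\otimes_P\Frac P$ has unique factorization. For $\pi\neq 0$ it says that each prime element of $P$ is a unit or a prime element of $T$. Inverting these elements turns $T$ into $T\otimes_P\Frac P$, so (3) applies.
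\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test_set}]
Take $\mathscr{T}=\{T^{\mathbb{Z}}_{n,d}\mid n\geq 3,\ d\geq 1\}$. Property~(i) was noted after Definition~\ref{dfn:universal}, and Theorem~\ref{thm:ufd} gives (ii) and (iii). Suppose that $T[t]$ is Hermite for all $T\in\mathscr{T}$, and let $A$ be a Hermite ring. By Proposition~\ref{prop:universal}, all unimodular rows of length at least $3$ over $A[t]$ are completable. Hence $A[t]$ is Hermite.
\end{proof}

With $K=\mathbb{Z}[1/r!]$ and $n=r+1$, Proposition~\ref{prop:universal} and Theorem~\ref{thm:ufd} also yield the variant for Suslin's Problem proved at the end of \cite[\S 4]{SCHAEPPI}.

\end{document}
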